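# Optimality of invariance-based randomization tests under unknown noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A randomization test is calibrated from a symmetry of the noise alone. Dobriban (2022) found several detection problems in which such tests still reach the minimax rate of an oracle who knows the noise distribution. We determine how far this phenomenon extends for $n$ observations of a $p$-dimensional signal in noise with iid symmetric entries.

For every set of alternatives, we construct an exact sign-flip test that does not use the noise density. If the density is smooth and $\log p=o(n)$, the test asymptotically attains the oracle's minimax type II error, up to an arbitrarily small rescaling of the signal. Both errors are governed by the Gaussian problem with the same Fisher information. Sharp Gaussian detection boundaries therefore carry over to unknown noise, including Cauchy noise. For densities with a cusp, we find the critical dimension at which the phenomenon ends. Under Laplace noise, the oracle is matched for every set of alternatives if $p=o(n^2)$. If $p/n^2\to\infty$, there are alternatives for which no randomization test attains even its rate.

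## 1 Introduction

Randomization tests have exact level over very large classes of noise distributions. A basic question is how much power this guarantee costs. In fixed dimension, the theory of adaptive inference shows that the cost can vanish asymptotically. In high dimension, the answer has been sought one alternative at a time.

Dobriban (2022) developed consistency conditions for randomization tests with subadditive statistics. In several examples these conditions match, up to constants, lower bounds for tests that know the noise. This leaves three questions. Does the agreement hold for all alternatives? Does it extend to the constants? Can it fail?

We answer these questions in the first model of that paper, where $X_i=s+N_i$ and the group flips the signs of the observations. Our contributions are the following.

1. **Oracle optimality for arbitrary alternatives.** For any set $\Theta\subset\mathbb R^p$, one sign-flip test matches the oracle under all smooth symmetric noise densities. We assume no sparsity, convexity or symmetry of $\Theta$, and no moments of the noise. The oracle may use any test.

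2. **Universality of minimax detection.** The oracle's own risk depends on the density only through its Fisher information, up to an arbitrarily small rescaling of the signal. This holds in dimensions up to $e^{o(n)}$.

3. **The critical dimension.** For a density of smoothness $r\in(1,2)$, these conclusions hold below dimension $n^{2(r-1)/(2-r)}$. Above it, knowing the noise can improve the detection rate by a polynomial factor.

4. **Proof techniques.** We turn bounded observations into a Gaussian observation of their mean, with exponentially small error and almost no loss of information. We then show that the remaining discrepancies between models, although large in total variation, are worth less than a small amount of additional Gaussian data.

**Note on terminology.** "Exact" means that the level is at most $\alpha$ at every sample size. Tests may use auxiliary randomness.

**Some notations.** We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $f_a=f(\cdot-a)$. For kernels, $k_1\preceq k_2$ means that $k_2-k_1$ is positive semidefinite. For positive semidefinite kernels, this order is preserved by products and by exponentiation, and $1+k\preceq e^k$. These facts follow from the Schur product theorem.

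### 1.1 Related works

The power theory of randomization tests goes back to Lehmann and Stein (1949) and Hoeffding (1952). Adaptation to an unknown density in fixed dimension was developed by Stein (1956), Hájek (1962), Beran (1974) and Stone (1975). Our estimation of the score function follows that tradition.

Berrett, Kontoyiannis and Samworth (2021), Kim, Balakrishnan and Wasserman (2022), and Dobriban (2022) prove rate optimality for particular classes of alternatives. Arias-Castro et al. (2018) and Stoepker et al. (2024) obtain sharp constants for permutation scans and permutation higher criticism. They work in exponential families, where the observation is itself the efficient score. Meinshausen, Maathuis and Bühlmann (2011) compare a permutation threshold with an oracle threshold for the same statistic.

The role of Fisher information in spiked matrix models was identified by Lesieur, Krzakala and Zdeborová (2015) and Perry et al. (2018). Kunisky (2025) proves a universality theorem for broad classes of priors, for tests of low coordinate degree and known noise. Theorem 1 below concerns all tests.

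Two standard approaches do not give our results. Asymptotic equivalence (Grama and Nussbaum, 2002) controls total variation errors, which accumulate over coordinates. High-dimensional central limit theorems (Chernozhukov et al., 2026) control rectangles, whereas the optimal test for a general $\Theta$ need not have that form.

We use several existing ideas. Transformations of Bernoulli data into Gaussian data appear in Ma and Wu (2015) and Brennan, Bresler and Huleihel (2018). Lou, Bresler and Pananjady (2024) construct reductions from signed kernels. The Poisson device for unbiased estimation of an exponential is used by Beskos et al. (2006). Calibration with orthogonal sign vectors is due to Koning and Hemerik (2024). Truncated second moments are standard in minimax testing (Ingster and Suslina, 2003).

**In context.** To our knowledge, earlier work does not establish adaptation to an unknown density for arbitrary high-dimensional alternatives, even at the level of rates.

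## 2 General framework

### 2.1 Setup

We observe a matrix $X$ with rows $X_i=s+N_i\in\mathbb R^p$, $i=1,\dots,n$. We test $s=0$ against $s\in\Theta$ at a fixed level $\alpha\in(0,1)$. A test $\phi(X)\in[0,1]$ gives the probability of rejection.

**Sign-flip tests.** We call $\phi$ a level-$\alpha$ sign-flip test if
$$2^{-n}\sum_{b\in\{\pm1\}^n}\phi(\operatorname{diag}(b)\,x)\le\alpha\qquad\text{for every }x.$$
Such a test has level $\alpha$ whenever the $N_i$ are independent and $N_i=_d-N_i$. Their distributions may differ, and their coordinates may be dependent.

**Noise.** We evaluate power when the entries of the noise are iid with a density $f\in\mathcal F$. Here $\mathcal F$ is the class of positive, symmetric, absolutely continuous densities with finite Fisher information $\mathcal I=\int f'^2/f$. We say that $f$ has *smoothness* $r\in(1,2]$ if
$$\int\frac{(f_a-f+af')^2}{f}=O(|a|^{2r})\qquad\text{as }a\to0.\tag{1}$$
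The normal, logistic and Student densities have smoothness $2$. The Laplace density has smoothness $3/2$. Define
$$p_r(n)=n^{2(r-1)/(2-r)}\quad(r<2),\qquad p_2(n)=\infty .$$

**Risks.** The worst-case type II error of a test and the oracle risk are
$$R(\phi,\Theta,f)=\sup_{s\in\Theta}E_{s,f}(1-\phi),\qquad R^*(\Theta,f)=\inf_{\phi:\,E_{0,f}\phi\le\alpha}R(\phi,\Theta,f).$$
Let $R^G(\Theta)$ be the minimax type II error at level $\alpha$ for testing $\mu=0$ against $\mu\in\Theta$ from one observation of $\mathcal N(\mu,I_p)$. The risk against the empty set is zero. Since one can always add noise, $R^G(c\,\Theta)$ is nonincreasing in $c>0$.

### 2.2 General optimality

**Theorem 1 (Oracle optimality of randomization).** *For every $n$, $p$ and $\Theta\subset\mathbb R^p$ there is a level-$\alpha$ sign-flip test $\phi_\Theta$, not depending on $f$, with the following properties. Let $n\to\infty$ with $\log p=o(n)$, let $\Theta=\Theta_n$ be any sequence of sets, and fix $f\in\mathcal F$ and $\tau\in(0,1)$.*

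*(a) The test attains the Gaussian risk:*
$$R(\phi_\Theta,\Theta,f)\le R^G\big((1-\tau)\sqrt{n\mathcal I}\,\Theta\big)+o(1).$$

*(b) If $f$ has smoothness $r$ and $p/p_r(n)\to0$, the oracle can do no better:*
$$R^*(\Theta,f)\ge R^G\big((1+\tau)\sqrt{n\mathcal I}\,\Theta\big)-o(1).$$

*(c) Under the conditions of (b),*
$$R(\phi_\Theta,\Theta,f)\le R^*\big((1-\tau)\Theta,f\big)+o(1).$$

See Sections 5.1.4 and 5.1.5 for the proof. We make three comments.

1. The sets $\Theta_n$ are arbitrary, so the error terms are uniform in $\Theta$.
2. The factor $1-\tau$ accommodates problems whose risk jumps at a sharp threshold. When the limiting Gaussian risk is continuous in the signal strength, the test and the oracle have the same limiting risk.
3. Part (b) does not follow from a comparison with the sample mean. For non-Gaussian noise, the oracle can use statistics that are nonlinear in the observations, including ones that are invariant under sign flips.

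The last comment also explains why a dimension restriction is needed. Put $\bar f_a=(f_a+f_{-a})/2$.

**Theorem 2 (Failure above the critical dimension).** *Let $f\in\mathcal F$ and $r\in(1,2)$, and suppose that*
$$\liminf_{a\downarrow0}\;a^{-2r}\int\big(\bar f_a^{1/2}-f^{1/2}\big)^2>0.\tag{2}$$
*Let $\Theta=\{-a,a\}^p$, where $a=a_n\downarrow0$.*

*(a) If $a\,n^{1/2}p^{1/4}\to0$, every test that has level $\alpha$ under all iid symmetric noise satisfies $R(\phi,\Theta,f)\ge1-\alpha-o(1)$.*

*(b) If $a\,(np)^{1/(2r)}\to\infty$, then $R^*(\Theta,f)\to0$.*

See Section 5.1.6 for the proof. The ratio of the two scales is $(p/p_r(n))^{(2-r)/(4r)}$. Thus, if $p/p_r(n)\to\infty$, Theorem 1(c) fails for every sign-flip test and every $\tau<1$. Section 3.3 gives densities satisfying both (1) and (2) for each $r$.

### 2.3 Tools to obtain the results

The first tool produces Gaussian data without knowledge of the underlying distribution.

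**Lemma 3 (Gaussianization).** *Fix $A\ge1$ and $\epsilon\in(0,1)$. There are $\delta,c_0>0$ such that, for all large $n$, some Markov kernel from $[-A,A]^n$ to $\mathbb R$ has the following properties.*

*(i) Negating all inputs negates the output, in distribution.*

*(ii) If the inputs $\zeta_i$ are iid with $E\zeta_1^2\le1$ and $|E\zeta_1|\le\delta$, the output is within total variation distance $e^{-c_0n}$ of $\mathcal N\big((1-\epsilon)\sqrt n\,E\zeta_1,\,1\big)$.*

For the second tool, an *experiment* $\mathcal E$ consists of one null distribution and alternatives indexed by $\vartheta$, with likelihood ratios $\ell_\vartheta$. Write $R(\mathcal E)$ for its minimax type II error at level $\alpha$. The product $\mathcal E\otimes\mathcal E'$ consists of independent observations with the same index.

Level-$\alpha$ tests form a convex, weak\* compact set. A minimax test therefore exists, and the minimax theorem and the Neyman–Pearson lemma give
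$$R(\mathcal E)=\sup_{\pi}\ \sup_{0\le\lambda\le1/\alpha}\big\{E_0\min(\ell_\pi,\lambda)-\lambda\alpha\big\}.\tag{3}$$
Here $\pi$ ranges over finitely supported priors and $\ell_\pi=\int\ell_\vartheta\,d\pi$. Primes below denote evaluation at a second index $\vartheta'$.

**Lemma 4 (Replacing weak observations).** *Fix $r\in(1,2]$, $B\ge1$ and $\epsilon\in(0,1)$, and put $t=\epsilon^4/40$. There is $\delta>0$ such that the following holds for $n\ge1/\delta$ and $p\le\delta p_r(n)$.*

*Let $\mathcal G$ observe $\mathcal N(\mu(\vartheta),I_p)$, with null $\mathcal N(0,I_p)$ and $\|\mu\|_\infty\le\delta\sqrt n$. Let the likelihood ratios of $\mathcal W$ satisfy*
$$E_0[\ell_\vartheta\ell_{\vartheta'}]\preceq\exp\sum_{j=1}^p\langle\mu_ju+v_j,\ \mu_j'u'+v_j'\rangle,$$
*where $u(\vartheta)$ and $v_j(\vartheta)$ lie in a Hilbert space, and*
$$\|u\|^2\le t/2,\qquad\|v_j\|^2\le Bn^{1-r}|\mu_j|^{2r}.$$
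*Then, for every experiment $\mathcal E$,*
$$R(\mathcal E\otimes\mathcal G)\le R(\mathcal E\otimes\mathcal W)+3\epsilon/\alpha .$$

A first consequence is that small nonlinear distortions of a Gaussian mean are harmless in every dimension.

**Lemma 5 (Stability).** *Fix $A\ge2$ and $\epsilon\in(0,1)$. There is $\kappa\in(0,1)$ such that, for all real $n\ge1/\kappa$, all $p$, all $c\in[1/A,2A]$ and all $\Theta\subset[-\kappa,\kappa]^p$, the set*
$$\tilde\Theta=\big\{\sqrt n\,(\tilde cs+e):\ s\in\Theta,\ |\tilde c-c|\le\kappa,\ |e_j|\le As_j^2\text{ for all }j\big\}$$
*satisfies $R^G(\tilde\Theta)\le R^G\big((1-\epsilon)c\sqrt n\,\Theta\big)+3\epsilon/\alpha$.*

See Sections 5.1.1–5.1.3 for the proofs.

## 3 Examples

In Sections 3.1 and 3.2, assume that $\log p=o(n)$ and that $f\in\mathcal F$ has smoothness $2$. This includes every Student density.

### 3.1 Detecting sparse and structured vectors

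**Proposition 6.** *Suppose that $\mathcal C_n\subset\mathbb R^p$ satisfies $R^G(c\,\mathcal C_n)\to0$ for all $c>1$, and $R^G(c\,\mathcal C_n)\to1-\alpha$ for all $c\in(0,1)$. Let $\Theta=c\,\mathcal C_n/\sqrt{n\mathcal I}$. If $c>1$, then $R(\phi_\Theta,\Theta,f)\to0$. If $c<1$, then $R^*(\Theta,f)\to1-\alpha$.*

For the alternatives $\|s\|_\infty\ge\rho$, with $p\to\infty$, the sharp threshold is therefore
$$\rho=\sqrt{\frac{2\log p}{n\mathcal I}} .$$
Dobriban (2022) obtained the order of this threshold for sub-exponential noise. For standard Cauchy noise, the threshold is $2\sqrt{(\log p)/n}$.

The proposition also transfers the sharp Gaussian boundaries for sparse vectors (Ingster and Suslina, 2003; Donoho and Jin, 2004) and submatrices (Butucea and Ingster, 2013).

### 3.2 Detecting dense vectors

Here the whole limiting power curve can be identified.

**Proposition 7.** *Let $p\to\infty$, fix $h>0$, and let $\Theta=\{s:n\mathcal I\|s\|_2^2\ge h\sqrt{2p}\}$. Then $R(\phi_\Theta,\Theta,f)$ and $R^*(\Theta,f)$ both converge to $\Phi(\Phi^{-1}(1-\alpha)-h)$.*

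### 3.3 Noise with a cusp

**Proposition 8.** *For $1/2<\gamma<3/2$, the density $f\propto e^{-|x|^\gamma}$ belongs to $\mathcal F$ and satisfies (1) and (2) with $r=\gamma+1/2$. Its critical dimension is $n^{(4\gamma-2)/(3-2\gamma)}$.*

For Laplace noise, randomization therefore matches the oracle for every $\Theta$ when $p=o(n^2)$. In higher dimension, against $\{-a,a\}^p$, it needs a signal larger by a factor of order at least $(p/n^2)^{1/12}$. The oracle detects that the signal rounds off the cusp. A test valid for all symmetric noise cannot use this evidence, since the rounded density is also symmetric.

## 4 Discussion

For iid symmetric noise, the optimality observed by Dobriban (2022) holds for all alternatives and with sharp constants, up to a dimension determined by the smoothness of the density. The results have several limitations.

1. The test is valid under arbitrary dependence between coordinates, but its optimality is proved for iid entries.
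2. The construction uses a minimax test for a Gaussian problem, which may be hard to compute. We have not optimized its tuning, and we give no rate for the $o(1)$ terms.
3. The level is fixed, and we do not treat the boundary regime $p\asymp p_r(n)$.

## 5 Appendix

### 5.1 Proofs for the general theory

#### 5.1.1 Proof of Lemma 3

Let $\nu$ be an independent Poisson variable with mean $(1-\epsilon)n$. For the analysis, extend the inputs to an infinite iid sequence. Put $a_i=\zeta_i/\sqrt n$ and
$$h(y)=\prod_{i\le\nu}\Big(1-a_i\frac{d}{dy}\Big)\varphi(y)=\varphi(y)\sum_{k\ge0}e_kH_k(y).$$
Here $e_k$ is the $k$-th elementary symmetric polynomial in $a_1,\dots,a_\nu$, and $H_k$ is the Hermite polynomial with $\int H_k^2\varphi=k!$. We have $\int h=1$.

The kernel draws from $h_+/\int h_+$ if $\nu\le n$, and from $\varphi$ otherwise. Negating the inputs reflects $h$, which proves (i).

**The mean of $h$.** Put $m=(1-\epsilon)\sqrt nE\zeta_1$ and $v=(1-\epsilon)E\zeta_1^2$. The Poisson generating function gives
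$$E\prod_{i\le\nu}(1+a_iz)(1+a_iw)=\exp\{m(z+w)+vzw\}.$$
Comparing coefficients, $Ee_k=m^k/k!$ and
$$E\|h\|_1^2\le\sum_kk!\,Ee_k^2=\sum_{j,l\ge0}\binom{j+l}{j}v^j\frac{m^{2l}}{l!}=\frac{e^{m^2/(1-v)}}{1-v}\le\frac{e^{n\delta^2/\epsilon}}{\epsilon}.$$
In particular, $Eh=\varphi(\cdot-m)$.

Let $G$ be the event that $\nu\le n$ and $\sum_{i\le\nu}a_i^2\le1-\epsilon/2$. Chernoff's bound gives $P(G^c)\le e^{-c_1n}$ for large $n$, with $c_1=c_1(A,\epsilon)>0$. Take $\delta^2=\epsilon c_1/2$. By Cauchy–Schwarz, $E[(1+\|h\|_1)1_{G^c}]$ is exponentially small. Since $\|h_+/\!\int h_+-h\|_1\le2\int h_-$, it remains to show that $\int h_-$ is exponentially small on $G$.

**Positivity.** We have
$$\int e^{zy}h(y)\,dy=e^{z^2/2}\prod_{i\le\nu}(1+a_iz).$$
For real $|\lambda|\le\lambda_0:=\epsilon\sqrt n/(16A)$, let $\Lambda(\lambda)$ be the logarithm of this expression at $z=\lambda$. Put $b_i=a_i/(1+a_i\lambda)$. On $G$,
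$$\Lambda'(\lambda)=\lambda+\sum b_i,\qquad\Lambda''(\lambda)=1-\sum b_i^2\in[\epsilon/4,1].$$
Fourier inversion along $\operatorname{Re}z=\lambda$ yields
$$h(y)=\frac{e^{\Lambda(\lambda)-\lambda y}}{2\pi}\int\chi(u)\,e^{iu(\Lambda'(\lambda)-y)}\,du,\qquad\chi(u)=e^{-u^2/2}\prod_l(1+iub_l)e^{-iub_l}.\tag{4}$$
Since $|1+iub|\le e^{u^2b^2/2}$, we have $|\chi(u)|\le e^{-\epsilon u^2/8}$.

Also $\max|b_i|\le2A/\sqrt n$ and $\sum b_i^2\le1$. Hence $\chi(u)-e^{-\Lambda''(\lambda)u^2/2}\to0$ on compact sets of $u$, uniformly over $G$ and $|\lambda|\le\lambda_0$. It follows that the real number $\int\chi$ is at least $\sqrt{2\pi}-o(1)$.

Taking $y=\Lambda'(\lambda)$ in (4) shows that $h>0$ on $[\Lambda'(-\lambda_0),\Lambda'(\lambda_0)]$ for large $n$. To the right of this interval, use (4) with $\lambda=\lambda_0$:
$$\int_{\Lambda'(\lambda_0)}^\infty|h|\le\frac{C_\epsilon}{\lambda_0}e^{\Lambda(\lambda_0)-\lambda_0\Lambda'(\lambda_0)}\le\frac{C_\epsilon}{\lambda_0}e^{-\epsilon\lambda_0^2/8}.$$
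The left tail is bounded in the same way. Since $\lambda_0^2$ is proportional to $n$, this proves (ii). ∎

#### 5.1.2 Proof of Lemma 4

Write $\omega=\langle\mu,\mu'\rangle$, and let $\nu$ be a finitely supported prior.

**Step 1: a second moment bound for $\mathcal W$.** We first show that, for small $\delta$,
$$2\|v_j\|\|v_j'\|\le\log\cosh(t\mu_j\mu_j')+t/p.\tag{5}$$
Put $x=|\mu_j\mu_j'|\le\delta^2n$. The left side is at most $2Bn^{1-r}x^r$, and $\log\cosh y\ge\min(y^2,|y|)/3$. For small $\delta$,
$$2Bn^{1-r}x^r\le2B\delta^{2(r-1)}x\le tx/3 .$$
Moreover, $2Bn^{1-r}x^r\le t^2x^2/3$ unless $x^{2-r}<6Bt^{-2}n^{1-r}$. This exception is impossible for $r=2$ and large $n$. For $r<2$ it implies $2Bn^{1-r}x^r\le C/p_r(n)\le t/p$, again for small $\delta$. This proves (5).

For Hilbert-valued functions $y,z$ of $\vartheta$, we have $\langle y+z,y'+z'\rangle\preceq2\langle y,y'\rangle+2\langle z,z'\rangle$. Thus, for any measure $\nu_0\le\nu$,
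$$E_0(\ell^{\mathcal W}_{\nu_0})^2\le\iint\exp\Big(2\langle u,u'\rangle\omega+2\sum_j\langle v_j,v_j'\rangle\Big)\le e^t\iint e^{t|\omega|}\prod_j\cosh(t\mu_j\mu_j'),$$
where double integrals are with respect to $\nu_0\otimes\nu_0$.

Now use $ab\le(a^2+b^2)/2$, the inequality $\cosh^2y\le\cosh2y$, and $\prod_j\cosh(2t\mu_j\mu_j')\preceq e^{2t\omega}$. We obtain
$$E_0(\ell^{\mathcal W}_{\nu_0})^2\le e^t\iint e^{2t|\omega|}.\tag{6}$$

**Step 2: choosing $\nu_0$.** Let $Z\sim\mathcal N(0,I_p)$ and define
$$L(y)=\int e^{\langle\mu,y\rangle/2-\|\mu\|^2/8}\,d\nu,\qquad D=\{y:L(y)\le1/\epsilon\}.$$
The set $D$ is convex, and $P(Z\notin D)\le\epsilon$. Let $\nu_0$ be the restriction of $\nu$ to the indices with $P(\mu+Z\in D)\ge\epsilon$, and let $w\le1$ be its mass.

The function $\mu\mapsto P(\mu+Z\in D)$ is log-concave (Prékopa, 1973). It is therefore at least $\epsilon$ at $(\mu+\mu')/2$ for any two such indices. Completing the square gives
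$$\epsilon\iint e^{\omega/4}\le\iint e^{\omega/4}\,P\Big(\frac{\mu+\mu'}2+Z\in D\Big)\le E\big[L(Z)^21_D(Z)\big]\le\frac1\epsilon .$$
Since $\cosh(\omega/4)\preceq e^{\omega/4}$, it follows that $\iint e^{|\omega|/4}\le2\epsilon^{-2}$.

By convexity, $e^{2t|\omega|}\le1+8te^{|\omega|/4}$. Hence (6) yields
$$\operatorname{Var}_0(\ell^{\mathcal W}_{\nu_0})\le e^t(w^2+16t\epsilon^{-2})-w^2\le\epsilon^2 .$$
Since $\ell_\nu^{\mathcal W}\ge\ell_{\nu_0}^{\mathcal W}$ and the latter has mean $w$, for all $\lambda\ge0$,
$$E_0\min(\ell_\nu^{\mathcal W},\lambda)\ge\min(w,\lambda)-\epsilon.\tag{7}$$

**Step 3: comparison with $\mathcal G$.** Bound $\min(\ell_\nu^{\mathcal G},\lambda)$ by $\ell_\nu^{\mathcal G}$ on $D$, and by $\lambda$ off $D$. Its null expectation is then at most $w+\epsilon+\lambda\epsilon$. It is also at most $\lambda$. Together with (7),
$$E_0\min(\ell_\nu^{\mathcal G},\lambda)\le E_0\min(\ell_\nu^{\mathcal W},\lambda)+\epsilon(2+\lambda).\tag{8}$$

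Finally, fix a prior $\pi$ and condition on the observation $x$ from $\mathcal E$. Where $\ell_\pi^{\mathcal E}(x)>0$, apply (8) with $\nu$ the posterior and with $\lambda/\ell^{\mathcal E}_\pi(x)$ in place of $\lambda$. Multiply by $\ell_\pi^{\mathcal E}(x)$ and integrate under the null. This gives (8) for $\mathcal E\otimes\mathcal G$ and $\mathcal E\otimes\mathcal W$, with prior $\pi$. The lemma follows from (3). ∎

#### 5.1.3 Proof of Lemma 5

Index the alternatives by $(s,\tilde c,e)$, and put $m=\sqrt n(\tilde cs+e)$. Observing $\mathcal N(m,I_p)$ is equivalent to observing $\mathcal E\otimes\mathcal G$, where $\mathcal E$ has mean $\sqrt{1-\epsilon}\,m$ and $\mathcal G$ has mean $\mu=\sqrt\epsilon\,m$.

Let $\mathcal W$ observe a standard Gaussian vector shifted by $(m-c\sqrt n\,s)/\sqrt\epsilon$. The $j$-th coordinate of this shift is $\mu_ju+v_j$, where
$$u=\frac{1-c/\tilde c}{\epsilon},\qquad v_j=\frac c{\tilde c}\sqrt{\frac n\epsilon}\;e_j .$$
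If $\kappa\le1/(4A^2)$, then $|s_j|/(2A)\le|m_j|/\sqrt n\le3A|s_j|$. Hence $v_j^2\le B\mu_j^4/n$ with $B=B(A,\epsilon)$, and $|u|\le2A\kappa/\epsilon$. For small $\kappa$, Lemma 4 applies with $r=2$ and gives
$$R^G(\tilde\Theta)\le R(\mathcal E\otimes\mathcal W)+3\epsilon/\alpha .$$

If $Y_1,Y_2$ are the observations from $\mathcal E$ and $\mathcal W$, then $Y_1/\sqrt{1-\epsilon}-\sqrt\epsilon\,Y_2$ is Gaussian with mean $c\sqrt n\,s$. Its covariance is $\{(1-\epsilon)^{-1}+\epsilon\}I_p$, and $(1-\epsilon)^{-1}+\epsilon\le(1-\epsilon)^{-2}$. Thus $R(\mathcal E\otimes\mathcal W)\le R^G((1-\epsilon)c\sqrt n\,\Theta)$. ∎

#### 5.1.4 Proof of Theorem 1(a)

Fix a sequence $\psi_1,\psi_2,\dots$ of odd, smooth, compactly supported functions. Choose it to be dense, in the supremum norm, among odd continuous functions with compact support.

For $f\in\mathcal F$, this sequence is dense in the odd part of $L^2(f)$. The score $-f'/f$ is odd, and $\int\psi_l'f=\int\psi_l\,(-f'/f)\,f$. Hence
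$$\sup\Big\{\int\psi_l'f:\ \int\psi_l^2f<1\Big\}=\sqrt{\mathcal I}.\tag{9}$$

**The test.** Let $A\ge3$ be an integer, let $\epsilon=1/A$, and take $\kappa$ from Lemma 5. Choose $K=2^d$ so large that
$$P\big\{1+\operatorname{Bin}(K-1,(1-2\epsilon)\alpha)>(1-\epsilon)\alpha K\big\}\le\epsilon.\tag{10}$$
The constant $\delta_A\le\min(\kappa,1/A)$ is specified below.

1. *Estimate the score.* Let $\hat v_l$ and $\hat c_l$ be the averages of $\psi_l^2(X_{i1})$ and $\psi_l'(X_{i1})$ over $i\le\lceil\sqrt n\rceil$. Consider the $l\le A$ for which $|\psi_l|,|\psi_l'|,|\psi_l''|\le A$, $\hat v_l\le1-2\epsilon$ and $\hat c_l\ge1/A$. Let $\psi$ be the function with the largest $\hat c_l$, breaking ties by index. Let $c$ be this value rounded up to a multiple of $\kappa/2$. If no $l$ qualifies, skip Steps 2 and 3.

2. *Gaussianize.* From the remaining rows, form $K$ disjoint groups of the largest possible common size $n'$, indexed by $g\in\mathbb F_2^d$. Apply Lemma 3 to the values $\psi(X_{ij})$, independently in each group and each column. This gives vectors $Y_g\in\mathbb R^p$. Put
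$$Z_k=K^{-1/2}\sum_g(-1)^{k\cdot g}\,Y_g,\qquad k\in\mathbb F_2^d .$$

3. *Calibrate.* Form $\tilde\Theta$ as in Lemma 5, from $c$, the set $\Theta\cap[-\delta_A,\delta_A]^p$, and the sample size $n^*=(1-\epsilon)^2Kn'$. Let $\phi^\circ$ be a minimax level-$\alpha$ Gaussian test against $\tilde\Theta$. Draw conditionally independent Bernoulli variables $T_k$ with means $(1-2\epsilon)\phi^\circ(Z_k)$. Reject if $T_0=1$ and $\sum_kT_k\le(1-\epsilon)\alpha K$.

4. *Screen for large signals.* Also reject if $\max_j|\sum_{i\le n}\operatorname{sign}X_{ij}|>\sqrt{2n\log(2pA/\alpha)}$.

**Level.** Fix $x$ and flip its rows at random. Step 1 is unaffected, since $\psi_l^2$ and $\psi_l'$ are even.

Multiplying each group $g$ by $(-1)^{k'\cdot g}$ preserves the distribution of the flipped data. By Lemma 3(i), it replaces $(Z_k)_k$ by $(Z_{k+k'})_k$ in distribution. Hence the $K$ events
$$\Big\{T_k=1,\ \sum_gT_g\le(1-\epsilon)\alpha K\Big\}$$
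have equal probability. At most $(1-\epsilon)\alpha K$ of them occur, so Step 3 rejects with probability at most $(1-\epsilon)\alpha$.

Step 4 rejects with probability at most $\epsilon\alpha$, by Hoeffding's inequality and a union bound. The test is therefore a level-$\alpha$ sign-flip test.

**Choice of constants.** Suppose that
$$n\ge n_A,\qquad\log(2pA/\alpha)\le\delta_A^3\,n.\tag{11}$$
We choose $\delta_A$ small and then $n_A$ large, independently of $f$, so that Steps 1–3 are defined, $n^*\ge1/\kappa$ and $Kn'\ge(1-\epsilon)n$. We also require the following two properties whenever $\|s\|_\infty\le\delta_A$.

- With probability at least $1-\epsilon$, all estimates for the functions in Step 1 that obey the bound $A$ are within $\min(\epsilon,\kappa)/2$ of $\int\psi_l^2f$ and $\int\psi_l'f$. This is possible because their biases are at most $2A^2\delta_A$ and their variances are at most $A^4/\sqrt n$.

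- On that event, Lemma 3(ii) applies in Step 2, with total error at most $\epsilon$. Indeed, for small $\delta_A$ we have $\int\psi(s_j+x)^2f(x)\,dx\le1$ and $|\int\psi(s_j+x)f(x)\,dx|\le A\delta_A$. The total error $Kp\,e^{-c_0n'}$ is small by (11).

Define $\phi_\Theta$ using the largest $A\in[3,n]$ that satisfies (11). If there is none, set $\phi_\Theta=0$. Since $\log p=o(n)$, we have $A\to\infty$.

**Power for small signals.** Let $s\in\Theta$ with $\|s\|_\infty\le\delta_A$, and condition on the accuracy event for Step 1. By (9), for large $A$ a function is selected, and $c\ge\sqrt{\mathcal I}-o(1)$.

Up to total variation $\epsilon$, the $Z_k$ are independent Gaussian vectors with identity covariance. They are centered for $k\ne0$. The mean of $Z_0$ has coordinates
$$\sqrt{n^*}\int\psi(s_j+x)f(x)\,dx=\sqrt{n^*}\,(\tilde cs_j+e_j),\qquad\tilde c=\int\psi'f,\quad|e_j|\le As_j^2 .$$
Here we used $\int\psi f=0$. Since $|\tilde c-c|\le\kappa$, this mean lies in $\tilde\Theta$.

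By Lemma 5 and (10), the type II error is at most
$$R^G\big((1-\epsilon)c\sqrt{n^*}\,\Theta\big)+8\epsilon/\alpha ,$$
with $c$ replaced by its lower bound $\sqrt{\mathcal I}-o(1)$. As $\epsilon\to0$ and $n^*/n\to1$, this gives the bound in (a).

**Power for large signals.** Suppose that $|s_j|>\delta_A$ for some $j$. The sum of the signs in column $j$ has mean at least $c_f\delta_An$ in absolute value, with $c_f>0$, because $f$ is positive and continuous at zero. Its variance is at most $n$.

By (11), the threshold in Step 4 is at most $\sqrt2\,\delta_A^{3/2}n$. Also $\delta_A\to0$ and $\delta_A^2n\to\infty$. Chebyshev's inequality shows that Step 4 rejects with probability tending to one, uniformly over these signals. ∎

#### 5.1.5 Proof of Theorem 1(b) and (c)

Fix $\epsilon\in(0,\tau)$, let $t=\epsilon^4/40$, and put $\eta=t\epsilon/32$. We generate the oracle's data from Gaussian data and weak additional observations.

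**Step 1: approximating a block.** Let $P_a=f_a^{\otimes m}$ be the distribution of $m$ entries of one column. By (1) and independence, for fixed $m$,
$$\ell_a:=\frac{dP_a}{dP_0}=1+a\xi+O(|a|^r)\quad\text{in }L^2(P_0),\qquad\xi(x)=-\sum_{i\le m}\frac{f'(x_i)}{f(x_i)} .$$
We have $\|\xi\|^2=m\mathcal I$.

Divide $\mathbb R$ into consecutive intervals $J_1,\dots,J_M$ of standard normal probability $1/M$. Put $q_l(a)=P\{\mathcal N(a\sqrt{m\mathcal I},1)\in J_l\}$. Then
$$Mq_l'(0)=\sqrt{m\mathcal I}\;E[Z\mid Z\in J_l],\qquad Z\sim\mathcal N(0,1).$$
Since $P_0$ has no atoms, we can partition $\mathbb R^m$ into sets $E_1,\dots,E_M$ of probability $1/M$, arranged in increasing order of $\xi$.

The central limit theorem holds in the quadratic Wasserstein distance, so the quantile function of $\xi/\|\xi\|$ converges in $L^2$ to $\Phi^{-1}$. We may therefore fix $m$ and $M$ such that
$$\Big\|\xi-\sum_lMq_l'(0)1_{E_l}\Big\|\le\frac\eta2\|\xi\| .$$

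Let $h_l$ be the density of $P_0(\,\cdot\mid E_l\cap\mathcal K)$ with respect to $P_0$, where $\mathcal K$ is a large closed cube. Define the probability density $\tilde\ell_a=\sum_lq_l(a)h_l$, and put $\tilde\xi=\sum_lq_l'(0)h_l$. Fix $\mathcal K$ so large that
$$h_l\le M(1+\eta/8),\qquad\|\xi-\tilde\xi\|\le\eta\|\xi\| .$$

**Step 2: correcting the approximation.** For small $|a|$, we have $\tilde\ell_a\le1+\eta/4$. By continuity and positivity of $f$, we also have $\ell_a\ge1-\eta/4$ on $\mathcal K$. Since $\tilde\ell_a$ vanishes off $\mathcal K$,
$$D_a:=\ell_a-(1-\eta)\tilde\ell_a\ge0,\qquad D_0\ge\eta/2,\qquad\int D_a\,dP_0=\eta .$$

Let $W$ be a blank symbol with probability $1-\eta$, and otherwise a draw from the density $D_a/\eta$. From $W$ and an independent $\mathcal N(a\sqrt{m\mathcal I},1)$ variable, we can generate an exact sample from $P_a$ without knowing $a$. If $W$ is not blank, output $W$. If it is blank and the Gaussian variable lies in $J_l$, output a draw from $h_l$.

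The likelihood ratio of $W$ is $1$ at the blank symbol and $D_a/D_0$ elsewhere. It can thus be written as $1+a\bar u+\bar v_a$, where, in $L^2$ of the null law of $W$,
$$\|\bar u\|^2\le\frac2\eta\|\xi-(1-\eta)\tilde\xi\|^2\le8\eta m\mathcal I,\qquad\|\bar v_a\|=O(|a|^r).$$

**Step 3: combining the blocks.** Put $k=\lceil n/m\rceil$ and $\Theta_\delta=\Theta\cap[-\delta,\delta]^p$ for a small fixed $\delta$. Apply Step 2 to $k$ blocks in each column.

The Gaussian observations form an experiment $\mathcal E$ equivalent to $\mathcal N(\sqrt{km\mathcal I}\,s,I_p)$. Let $\mathcal W$ consist of the $kp$ additional observations. Since these two experiments generate the data,
$$R^*(\Theta,f)\ge R^*(\Theta_\delta,f)\ge R(\mathcal E\otimes\mathcal W).$$

The second moment kernel of $\mathcal W$ is
$$\prod_j\big(1+\langle s_j\bar u+\bar v_{s_j},\ s_j'\bar u+\bar v_{s_j'}\rangle\big)^k .$$
It satisfies the kernel condition of Lemma 4 with
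$$\mu=\sqrt{\epsilon n\mathcal I}\,s,\qquad u=\sqrt{k/(\epsilon n\mathcal I)}\;\bar u,\qquad v_j=\sqrt k\,\bar v_{s_j}.$$
For $n\ge m$, we have $\|u\|^2\le16\eta/\epsilon=t/2$. Also $\|v_j\|^2\le Bn^{1-r}|\mu_j|^{2r}$, with $B$ depending only on $f$, $r$ and $\epsilon$. For small $\delta$ and large $n$, Lemma 4 therefore gives
$$R^*(\Theta,f)\ge R^G\big(\sqrt{(km+\epsilon n)\mathcal I}\;\Theta_\delta\big)-\frac{3\epsilon}\alpha\ge R^G\big((1+\tau)\sqrt{n\mathcal I}\,\Theta_\delta\big)-\frac{3\epsilon}\alpha .$$

**Step 4: large signals.** In the last Gaussian problem, consider rejecting when the maximum absolute coordinate exceeds $\delta\sqrt{n\mathcal I}/2$. Since $\log p=o(n)$, this test has level $\alpha_n\to0$. Its power tends to one uniformly over $\Theta\setminus\Theta_\delta$.

Take its maximum with $1-\alpha_n/\alpha$ times a minimax test against $\Theta_\delta$. This shows that replacing $\Theta_\delta$ by $\Theta$ increases the Gaussian risk by $o(1)$. Letting $\epsilon\downarrow0$ proves (b).

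For (c), apply (a) to $\Theta$ and (b) to $(1-\tau)\Theta$, both with $\tau/2$ in place of $\tau$. Then use $(1+\tau/2)(1-\tau)\le1-\tau/2$. ∎

#### 5.1.6 Proof of Theorem 2

(a) Noise with iid entries from $\bar f_a$ is a permitted null distribution. We compare it with the uniform mixture over $s\in\{-a,a\}^p$.

Write $f_{\pm a}=(1\pm\theta)\bar f_a$. Then $\int\theta\bar f_a=0$, and
$$\rho:=\int\theta^2\bar f_a\le\int\big(f_a^{1/2}-f_{-a}^{1/2}\big)^2\le a^2\mathcal I .$$
The likelihood ratio of the mixture has second moment
$$\Big[\frac{(1+\rho)^n+(1-\rho)^n}2\Big]^p\le\cosh^p(n\rho)\le\exp\big(pn^2a^4\mathcal I^2/2\big)\to1 .$$
The total variation distance thus tends to zero. The average power of the test is at most $\alpha+o(1)$.

(b) For every $s\in\{-a,a\}^p$, the $np$ variables $|X_{ij}|$ are iid with density $2\bar f_a$ on $[0,\infty)$. Under the null, their density is $2f$. By (2), the Hellinger affinity of the two product distributions is at most $\exp(-c\,np\,a^{2r})\to0$, for some $c>0$. Both errors of the likelihood ratio test based on the absolute values therefore tend to zero. ∎

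### 5.2 Proofs for the examples

#### 5.2.1 Proof of Proposition 6

If $c>1$, use Theorem 1(a) with $(1-\tau)c>1$. If $c<1$, use Theorem 1(b) with $(1+\tau)c<1$, together with $R^*\le1-\alpha$. ∎

#### 5.2.2 Proof of Proposition 7

The chi-squared test is minimax against $\{\|\mu\|_2^2\ge h\sqrt{2p}\}$ (Lehmann and Romano, 2005, Chapter 8). Its type II error tends to $\Phi(\Phi^{-1}(1-\alpha)-h)$, which is continuous in $h$. Since $R^*(\Theta,f)\le R(\phi_\Theta,\Theta,f)$, the claim follows from Theorem 1(a) and (b) by letting $\tau\downarrow0$. ∎

#### 5.2.3 Proof of Proposition 8

Near zero, $f'^2/f$ is of order $|x|^{2\gamma-2}$, so $f\in\mathcal F$. Let $a>0$ be small and put $\Delta=f_a-f+af'$. We bound $\int\Delta^2/f$ on three regions.

- For $|x|\le2a$, we have $|\Delta|\le C(a^\gamma+a|x|^{\gamma-1})$. This region contributes $O(a^{2\gamma+1})$.
- For $2a<|x|\le1$, Taylor's theorem gives $|\Delta|\le Ca^2|x|^{\gamma-2}$. Since $\gamma<3/2$, the contribution is again $O(a^{2\gamma+1})$.
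- For $|x|>1$, the contribution is $O(a^4)$, because $\sup_{|b|\le1/2}\int_{|x|>1}f''(x-b)^2/f(x)\,dx<\infty$.

By symmetry, this proves (1) with $r=\gamma+1/2$.

For $|x|\le a/4$, we have $|x\pm a|^\gamma-|x|^\gamma\ge c\,a^\gamma$, and hence $f(x)-\bar f_a(x)\ge c'a^\gamma$. Integrating over this interval proves (2). ∎
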